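# Universal cycles for subspaces of every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every prime power $q$ and all $1\le k<n$, we construct a cyclic sequence of vectors of $\mathbb F_q^n$ in which every $k$-dimensional subspace is spanned by exactly one window of $k$ consecutive terms. This was previously known for $k\le 3$ and for $k=n-1$. The construction also applies to affine flats of every dimension and, more generally, to every nonempty open union of Schubert cells.

## 1. Introduction

Let $V$ be an $n$-dimensional vector space over $\mathbb F_q$. A *$k$-space* is a $k$-dimensional subspace, and a *point* is a $1$-space. A *universal cycle* for a family $\mathcal F$ of $k$-spaces is a cyclic sequence $(v_i)$ of $|\mathcal F|$ vectors whose *windows* $\langle v_i,\dots,v_{i+k-1}\rangle$ are the members of $\mathcal F$, each occurring once.

The existence of a universal cycle for all $k$-spaces is the $q$-analogue of the problem of Chung, Diaconis and Graham [3] on $k$-subsets of an $n$-set. For subsets, a divisibility condition is necessary. Glock, Joos, Kühn and Osthus [4] proved it sufficient when $n$ is large in terms of $k$.

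### Previous results

- The case $k=1$ is trivial, and $k=n-1$ follows from Singer cycles.
- Jackson, Buhler and Mayer [6] settled $k=2$. Chi, Kang and Hsieh [2] later gave algebraic constructions for certain $n$.
- Kang and Chou [7] constructed universal cycles for affine lines, and nested universal cycles for $k=2$.
- Hsieh and Kang [5] settled $k=3$, and the case of affine planes in spaces of dimension at least $4$.

I know of no earlier existence result for $4\le k\le n-2$.

### New results

Fix a flag $0=E_0\subset E_1\subset\dots\subset E_n=V$ with $\dim E_i=i$. Call a family $\mathcal F$ of $k$-spaces *open* if, for all $k$-spaces $C,C'$,
$$C\in\mathcal F\ \text{ and }\ \dim(C'\cap E_i)\le\dim(C\cap E_i)\text{ for all }i\quad\Longrightarrow\quad C'\in\mathcal F.$$
These families are the complements of unions of Schubert varieties for the flag.

**Theorem 1.** *For every prime power $q$ and all $1\le k<n$, every nonempty open family of $k$-spaces has a universal cycle.*

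A condition $\dim(C\cap Y)\le t$ defines an open family for any flag containing $Y$. This gives the following.

**Corollary 2.** *For every $q$, universal cycles exist for:*

1. *all $k$-spaces of $\mathbb F_q^n$, whenever $1\le k<n$;*
2. *all $d$-dimensional affine flats of $\mathrm{AG}(m,q)$, whenever $0\le d<m$.*

In part 2, points at infinity may occur in the sequence, as in [5, 7]. The flats are thus the $(d+1)$-spaces of $\mathbb F_q^{m+1}$ not contained in a fixed hyperplane.

The cycles can also be nested. Regard $\mathbb F_q^n$ as a coordinate hyperplane of $\mathbb F_q^{n+1}$, and write $\binom nk_q$ for its number of $k$-spaces.

**Theorem 3.** *For every $q$ and $k\ge1$ there is an infinite sequence of vectors such that, for every $n>k$, its first $\binom nk_q$ terms, read cyclically, form a universal cycle for the $k$-spaces of $\mathbb F_q^n$.*

### Method

The framework is Schwartz's construction of Gray codes for Grassmannians [8]. He splits the Grassmannian by the $q$-Pascal recurrence. One part is a union of cliques, which he traverses along a smaller Gray code, and the other part is spliced in.

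His cliques consist of $k$-spaces through a common $(k-1)$-space. For $k\ge2$, no three such spaces can be consecutive windows of a universal cycle. We therefore use the dual split, according to whether a subspace contains a fixed vector $p$, as was done for $k=2$ in [6]. Each clique then consists of hyperplanes of a $(k+1)$-space.

Two further ideas turn the Gray code into a universal cycle. First, inserting $p$ at regular intervals into a universal cycle for $(k-1)$-spaces covers the subspaces through $p$, and uses up less than half of each clique. Second, a lemma on opposite flags shows that a long enough run through a clique can be fitted between any two boundary conditions, even over $\mathbb F_2$.

## 2. Opposite flags

All flags are complete. Flags $F,G$ of an $r$-space are *opposite* if $F_i\cap G_{r-i}=0$ for all $i$. An ordered basis $z=(z_1,\dots,z_r)$ has a *left flag* and a *right flag*:
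$$L(z)_i=\langle z_1,\dots,z_i\rangle,\qquad R(z)_i=\langle z_{r-i+1},\dots,z_r\rangle .$$
These are opposite. Conversely, every opposite pair $(F,G)$ equals $(L(z),R(z))$, where $z_i$ spans $F_i\cap G_{r+1-i}$. In particular, $\mathrm{GL}_r$ is transitive on ordered opposite pairs.

The first lemma is a standard fact from the theory of buildings.

**Lemma 4.** *Any two flags $F,G$ have a common opposite.*

*Proof.* Suppose $X_{i-1}$ is a complement of both $F_{r-i+1}$ and $G_{r-i+1}$, starting with $X_0=0$. A vector space is never the union of two proper subspaces. So we may choose $x$ outside both hyperplanes $X_{i-1}+F_{r-i}$ and $X_{i-1}+G_{r-i}$. Then $X_i=X_{i-1}+\langle x\rangle$ is a complement of both $F_{r-i}$ and $G_{r-i}$. ∎

**Lemma 5.** *For any four flags $A,B,P,Q$ of an $r$-space, there is $g\in\mathrm{GL}_r$ such that $gA$ is opposite to $P$ and $gB$ is opposite to $Q$.*

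*Proof.* Let $F$ be the standard flag and $\mathsf B$ its stabilizer. For a permutation $w$, write $[w]=\mathsf Bw\mathsf B$. Let $w_0$ be the longest permutation and put $O=[w_0]=O^{-1}$. Then $gF$ is opposite to $hF$ exactly when $h^{-1}g\in O$. Lemma 4 therefore says that $OO=\mathrm{GL}_r$.

We use these standard properties of the Bruhat decomposition, valid over every field [1, Ch. IV, §2]:

- The sets $[w]$ cover $\mathrm{GL}_r$.
- If $w=s_1\cdots s_t$ is a reduced product of adjacent transpositions, then $[w]=[s_1]\cdots[s_t]$.
- For an adjacent transposition $s$, we have $O[s]=O\cup[w_0s]$ and $[s]O=O\cup[sw_0]$.

The permutation $s'=w_0sw_0$ is again an adjacent transposition, so the last property gives $O[s]=[s']O$. For any $y\in[w]$ it follows that
$$OyO=O[w]O=[s_1']\cdots[s_t']\,OO=\mathrm{GL}_r .$$

Write $A=aF$, $B=bF$, $P=cF$ and $Q=dF$. Choose $o_1,o_2\in O$ with $c^{-1}d=o_1a^{-1}b\,o_2$, and put $g=c\,o_1a^{-1}$. Then $c^{-1}ga=o_1$ and $d^{-1}gb=o_2^{-1}$ both lie in $O$. ∎

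## 3. Codimension one

A *basis ordering* of a set of points in an $r$-space is a cyclic sequence of vectors, one spanning each point, in which any $r$ consecutive terms form a basis.

**Lemma 6.** *Let $\dim S=k+1$, and let $(h_i)$ be a basis ordering of a set of points of $S^*$. There is a cyclic sequence in $S$ whose $i$th window of length $k$ is $\ker h_i$.*

*Proof.* Let $v_t$ span $\ker h_{t-k+1}\cap\dots\cap\ker h_t$. Then $h_{t+1}(v_t)\neq0$. The vectors $v_i,\dots,v_{i+k-1}$ lie in $\ker h_i$. They are independent because the matrix $(h_{s+1}(v_t))_{i\le s,t<i+k}$ is triangular with nonzero diagonal. ∎

**Lemma 7.** *For $k\ge2$, the $q^k$ points outside a hyperplane of a $(k+1)$-space have a basis ordering.*

*Proof.* Represent the points by the vectors $(x,1)\in\mathbb F_{q^k}\times\mathbb F_q$. For a primitive element $\alpha$, let $x$ run through
$$0,\,1,\,\alpha,\,\dots,\,\alpha^{q^k-2}.$$
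Consider $k+1$ cyclically consecutive terms. If one has $x=0$, the others involve $k$ consecutive powers of $\alpha$. These powers are independent, so the terms form a basis.

Otherwise, a linear dependence gives a nonzero polynomial of degree at most $k$ vanishing at both $\alpha$ and $1$. This is impossible, since the minimal polynomial of $\alpha$ is irreducible of degree $k\ge2$. ∎

The next proof interleaves affine points with points at infinity, a device used in low dimension in [5, 7].

**Proposition 8.** *Let $Z$ be a proper subspace of a space $X$ of dimension at least $2$. The points outside $Z$ have a basis ordering. If $\dim Z=1$, it can be chosen so that $Z$ lies in the span of two consecutive terms.*

*Proof.* If $\dim X=2$, any ordering works. Let $\dim X=k+1\ge3$, and choose a hyperplane $H\supseteq Z$. Let $x_1,\dots,x_{q^k}$ be a basis ordering of the points outside $H$. If $Z=H$, we are done.

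Otherwise, induction gives a basis ordering $y_1,\dots,y_N$, in $H$, of the points of $H$ outside $Z$. If $\dim Z=1$, index it so that $Z\subseteq\langle y_{N-1},y_N\rangle$.

We have $k\le q^{k-1}\le N<q^k$. Write $N=mk+j$ with $0\le j<k$, so that $1\le m<q^k/2$. Put $\ell=q^k-m$. Then $\ell>q^k/2\ge k$. Split $y_{j+1},\dots,y_N$ into consecutive blocks $Y_1,\dots,Y_m$ of length $k$, and form the cyclic sequence
$$x_1,\dots,x_\ell,\ y_1,\dots,y_j,\ x_{\ell+1},\,Y_1,\ x_{\ell+2},\,Y_2,\ \dots,\ x_{\ell+m},\,Y_m. \tag{1}$$

Define five flags of $H$ by
$$A_s=H\cap\langle x_1,\dots,x_{s+1}\rangle,\quad B_s=H\cap\langle x_{\ell-s},\dots,x_\ell\rangle,\quad B'_s=H\cap\langle x_{\ell+1-s},\dots,x_{\ell+1}\rangle,$$
$$P=L(y_1,\dots,y_k),\qquad Q=R(y_{N-k+1},\dots,y_N).$$
The flags $P,Q$ are opposite because $(y_i)$ is a basis ordering.

By Lemma 4, choose $P'$ opposite to both $B$ and $B'$. Then choose $Q'$ opposite to both $P'$ and $A$. Some automorphism $g$ of $X$ preserves $H$ and maps $(P',Q')$ to $(P,Q)$. Replace every $x_i$ by $gx_i$. Now $P$ is opposite to $B$ and $B'$, and $Q$ is opposite to $A$.

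Consider $k+1$ consecutive terms of (1). At least one is an $x$. If all are, they are consecutive $x$'s and form a basis. If exactly one is, the others are $k$ consecutive $y$'s, and again we have a basis.

Suppose there are at least two $x$'s and exactly $i\ge1$ terms among the $y$'s. No block $Y_s$ fits between two of these $x$'s. Also $x_1$ and $x_\ell$ do not both occur, since $\ell>k$. So the terms form one of the following sets.

| Terms | Independent because |
|---|---|
| $y_{N-i+1},\dots,y_N$ and $x_1,\dots,x_{k+1-i}$ | $Q_i\cap A_{k-i}=0$ |
| $x_{\ell-k+i},\dots,x_\ell$ and $y_1,\dots,y_i$ | $P_i\cap B_{k-i}=0$ |
| $x_{\ell+1-k+i},\dots,x_{\ell+1}$ and $y_1,\dots,y_i$ | $P_i\cap B'_{k-i}=0$ |

Thus (1) is a basis ordering. The terms $y_{N-1},y_N$ remain consecutive, which proves the last assertion. ∎

A nonempty open family of hyperplanes consists of the hyperplanes not containing some $E_s$, where $s\ge1$. These correspond to the points of $V^*$ outside $E_s^\perp$. Hence **Proposition 8 and Lemma 6 prove Theorem 1 for $k=n-1$.**

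## 4. The recursion and Gray codes

In Sections 4 and 5, let $2\le k<n$. Let $p$ span $E_1$, write $V=W\oplus\langle p\rangle$, and let $\pi:V\to W$ be the projection. Give $W$ the flag $\bar E_i=\pi E_{i+1}$.

A *lift* of a subspace $D\subseteq W$ is a subspace $\{x+f(x)p:x\in D\}$ with $f\in D^*$. A $d$-space has $q^d$ lifts. Every $k$-space of $V$ is either a lift of a unique $k$-space of $W$, or has the form
$$U^+=U\oplus\langle p\rangle$$
for a unique $(k-1)$-space $U\subseteq W$. For a lift $C$ of $D$, and for all $0\le i<n$,
$$\dim(C\cap E_{i+1})=\dim(D\cap\bar E_i),\qquad \dim(U^+\cap E_{i+1})=1+\dim(U\cap\bar E_i).$$

For a nonempty open family $\mathcal F$, put
$$\mathcal D=\{D\subseteq W:D\in\mathcal F\},\qquad \mathcal U=\{U\subseteq W:U^+\in\mathcal F\}.$$
The dimension formulas give the following facts, which also hold for $k=1$.

- **(F1)** The families $\mathcal D$ and $\mathcal U$ are open in $W$. The family $\mathcal F$ consists of all lifts of members of $\mathcal D$ and all $U^+$ with $U\in\mathcal U$.
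- **(F2)** Every $k$-space $D\subseteq W$ containing some $U\in\mathcal U$ lies in $\mathcal D$, because $\dim(D\cap\bar E_i)\le1+\dim(U\cap\bar E_i)$.
- **(F3)** Consequently $\mathcal D\ne\emptyset$ and $|\mathcal F|\ge q^k$.

We need a version of Schwartz's Gray code with prescribed ends. A graph is *Hamilton-connected* if any two distinct vertices are the ends of a Hamilton path.

**Lemma 9.** *Suppose the vertices of a graph are partitioned into cliques $K_1,\dots,K_t$, and consecutive cliques are joined by a matching of four edges. Then the graph is Hamilton-connected.*

*Proof.* We induct on $t$, the case $t=1$ being clear. Let $a\in K_i$ and $b\in K_j$ be distinct, with $i\le j$.

If $i<j$, choose a matching edge $xy$ with $x\in K_i\setminus\{a\}$ and $y\in K_{i+1}\setminus\{b\}$. Use it to join a Hamilton path of $K_1\cup\dots\cup K_i$ from $a$ to $x$ to a Hamilton path of the remaining cliques from $y$ to $b$.

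Suppose $i=j$ and $1<i<t$. Let $X^-,X^+\subseteq K_i$ be the four-element sets matched to $K_{i-1}$ and $K_{i+1}$. Choose a pair $e\subseteq X^-\setminus\{a,b\}$. If possible, choose a different pair $f\subseteq X^+\setminus\{a,b\}$. If this is impossible, then $X^+=e\cup\{a,b\}$, and we take $f=\{a,x\}$ with $x\in e$.

In either case, $K_i$ has a Hamilton path from $a$ to $b$ using both $e$ and $f$. By induction, we can replace $e$ by a detour through all the earlier cliques, and $f$ by a detour through all the later ones. If $i=j\in\{1,t\}$, only one pair and one detour are needed. ∎

Let $\Gamma(\mathcal F)$ be the graph on $\mathcal F$ in which two spaces are adjacent when they meet in dimension $k-1$.

**Lemma 10.** *For a nonempty open family $\mathcal F$ with $2\le k<n$, the graph $\Gamma(\mathcal F)$ is Hamilton-connected. If $q^k>4$, or if $\mathcal F$ contains all $k$-spaces, it remains so after any one vertex is deleted.*

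*Proof.* By induction on $n$, or trivially if $n=k+1$, the graph $\Gamma(\mathcal D)$ has a Hamilton path $D_1,\dots,D_t$. By (F2), we can assign each $U\in\mathcal U$ to some $D_s\supset U$. Let $K_s$ consist of the lifts of $D_s$ and the spaces $U^+$ with $U$ assigned to $D_s$. All are hyperplanes of $D_s\oplus\langle p\rangle$, so $K_s$ is a clique.

Each lift of $D_s\cap D_{s+1}$ lies in exactly $q$ lifts of $D_s$ and exactly $q$ lifts of $D_{s+1}$. Pairing these gives a matching of $q^k\ge4$ edges between $K_s$ and $K_{s+1}$. So Lemma 9 applies.

If $q^k>4$, deleting a vertex leaves at least four edges in each matching. If $\mathcal F$ contains all $k$-spaces, it is open for every flag. Choose the flag so that the deleted space contains $p$. The matchings are then unaffected. ∎

## 5. Words and gluing

A *word* is a sequence of at least $k$ vectors of $V$, its *letters*, in which any $k$ consecutive letters are independent. Its *windows* are the spans of $k$ consecutive letters. Its *head* and *tail* are its first and last $k-1$ letters. A word is *long* if its head and tail occupy disjoint positions.

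**In all words below, neither the span of the head nor the span of the tail contains $p$.** We can therefore define
$$\operatorname{in}(\omega)=\pi R(\text{head of }\omega),\qquad \operatorname{out}(\omega)=\pi L(\text{tail of }\omega).$$
Each is a flag of a $(k-1)$-space of $W$.

We will use the following observation.

> **(R)** For $r\le k$, replacing the first $r$ letters by another basis of their span with the same right flag changes no window. The same holds for the last $r$ letters and the left flag.

Indeed, any $k$ consecutive positions meet the first $r$ positions in a suffix of them, and the last $r$ positions in a prefix.

A *shear* is a map $v\mapsto v+f(\pi v)p$ with $f\in W^*$. Shears fix every $U^+$, act transitively on the lifts of any subspace, and preserve $\operatorname{in}$ and $\operatorname{out}$.

**Lemma 11 (gluing).** *Let $\omega$ be long, and let $\operatorname{out}(\omega)$ and $\operatorname{in}(\omega')$ be opposite flags of the same space.*

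1. *There is a long word $\eta$ whose windows are those of $\omega$, followed by those of a shear of $\omega'$. It has the same head as $\omega$. The flag $\operatorname{out}(\eta)$ is a flag of the same space as $\operatorname{out}(\omega')$, and equals $\operatorname{out}(\omega')$ if $\omega'$ is long.*
2. *Suppose also that $\omega'$ is long, that the tail of each word has the same span as the head of the other, and that $\operatorname{out}(\omega')$ is opposite to $\operatorname{in}(\omega)$. Then some cyclic sequence has exactly the windows of $\omega$ followed by those of $\omega'$.*

*Proof.* For part 1, shear $\omega'$ so that its head has the same span as the tail of $\omega$. Since $\pi$ is injective on this span, the left flag of that tail is opposite to the right flag of that head. Choose a basis $z$ having these as its left and right flags.

By (R), we may replace both the tail and the head by $z$ without changing any window. Now overlap the two copies of $z$. The overlap has $k-1$ letters, so no new window is created.

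The head of $\omega$ is untouched because $\omega$ is long. The tail of $\omega'$ meets its head in a suffix of the head, so the replacement preserves the span of this tail. If $\omega'$ is long, the replacement does not touch its tail at all.

For part 2, make the same replacement and overlap at both junctions. No shear is needed. The replacements do not interfere because both words are long. ∎

**Lemma 12 (a run through a clique).** *Let $D\subseteq W$ be a $k$-space. Let $P,Q$ be flags of hyperplanes $I,J$ of $D$, where $I=J$ is allowed. For every $\ell$ with $k+1\le\ell\le q^k$, there is a long word $\omega$ such that:*

- *its windows are $\ell$ distinct lifts of $D$;*
- *$\operatorname{in}(\omega)$ is a flag of $I$ opposite to $P$;*
- *$\operatorname{out}(\omega)$ is a flag of $J$ opposite to $Q$.*

*Proof.* The lifts of $D$ are the hyperplanes of $D\oplus\langle p\rangle$ that avoid $p$. By Lemmas 6 and 7, they have a universal cycle. Read $\ell+k-1$ consecutive letters from its periodic extension. This gives a word whose windows are $\ell$ distinct lifts. Its first $k$ and last $k$ positions are disjoint.

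Let $A$ be the image under $\pi$ of the right flag of its first $k$ letters. Let $B$ be the image of the left flag of its last $k$ letters. Extend $P,Q$ to flags $\hat P,\hat Q$ of $D$ by appending $D$.

By Lemma 5, some $g\in\mathrm{GL}(D)$ makes $gA$ opposite to $\hat P$ and $gB$ opposite to $\hat Q$. Extend $g$ by $gp=p$ and apply it to the word. The windows are still distinct lifts of $D$.

By (R), we may now replace the first $k$ letters by a basis of the first window whose projected left and right flags are $\hat P$ and $gA$. The new head projects to a basis of $I$ with left flag $P$. Hence $\operatorname{in}(\omega)$ is opposite to $P$.

Likewise, replace the last $k$ letters by a basis with projected left and right flags $gB$ and $\hat Q$. Then $\operatorname{out}(\omega)$ is a flag of $J$ opposite to $Q$. ∎

## 6. Proof of Theorem 1

We induct on $n$. For $k=1$ any ordering works, and Section 3 covers $k=n-1$. Assume $2\le k\le n-2$. Use the notation of Section 4, and put $M=|\mathcal D|$.

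### The case $\mathcal U=\emptyset$

Here the classical Euler-tour construction of de Bruijn sequences suffices. By induction, $\mathcal D$ has a universal cycle $(w_i)_{i\in\mathbb Z/M}$. Consider the digraph on $(\mathbb Z/M)\times\mathbb F_q^{k-1}$ with arcs
$$(i;a_0,\dots,a_{k-2})\longrightarrow(i+1;a_1,\dots,a_{k-1}).$$
It is strongly connected, and every in-degree and out-degree is $q$. So it has an Euler tour.

Associate the displayed arc with $\langle w_i+a_0p,\dots,w_{i+k-1}+a_{k-1}p\rangle$. By (F1), this is a bijection between the arcs and $\mathcal F$. The Euler tour therefore gives a universal cycle of the form $(w_t+a_tp)$.

### The case $\mathcal U\neq\emptyset$

By induction, $\mathcal U$ has a universal cycle $(u_i)_{i\in\mathbb Z/N}$. Applying (F3) to $\mathcal U$ gives $N\ge q^{k-1}\ge k$. Write
$$N=mk+j,\qquad m\ge1,\quad 0\le j<k,$$
and put
$$U_i=\langle u_i,\dots,u_{i+k-2}\rangle,\qquad T_i=U_i+U_{i+1}=\langle u_i,\dots,u_{i+k-1}\rangle .$$
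Since $U_i\ne U_{i+1}$, the space $T_i$ has dimension $k$. It lies in $\mathcal D$ by (F2).

**Step 1. A word covering $U_{j+1}^+,\dots,U_N^+$.**

Cut $u_{j+1},\dots,u_{N+k-2}$ into $m+1$ consecutive blocks. The first and last have length $k-1$, and the $m-1$ middle blocks have length $k$. The blocks are bases of
$$U_{j+1},\ \ T_{j+k},\ T_{j+2k},\ \dots,\ T_{j+(m-1)k},\ \ U_N .$$
For each block, choose a lift of its span, and replace its vectors by their preimages in that lift. Insert $p$ between consecutive blocks. Call the result $\Pi$. **The lifts will be chosen in Step 5.**

Whatever the choices, the $s$th inserted $p$ occurs in $k$ runs of $k$ consecutive letters. None of these runs contains another inserted $p$. Their spans are $U_i^+$ for $j+(s-1)k<i\le j+sk$. The only other runs of $k$ consecutive letters are the middle blocks.

So $\Pi$ is a long word. Its windows are $U_{j+1}^+,\dots,U_N^+$, together with one freely chosen lift of each $T_{j+sk}$ for $1\le s<m$. The flags
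$$\operatorname{in}(\Pi)=R(u_{j+1},\dots,u_{j+k-1}),\qquad \operatorname{out}(\Pi)=L(u_N,\dots,u_{N+k-2})$$
do not depend on the choices.

For $D\in\mathcal D$, let $\mu(D)$ be the number of $s\in\{1,\dots,m-1\}$ with $T_{j+sk}=D$. Each such $s$ gives two hyperplanes $U_{j+sk},U_{j+sk+1}$ of $D$. These pairs are disjoint for different $s$, because $k\ge2$. Since $D$ has fewer than $q^k$ hyperplanes, $\mu(D)<q^k/2$. As $q^k/2\ge k$, we obtain
$$k+1\le q^k-\mu(D)\le q^k. \tag{2}$$

**Step 2. A word covering $U_1^+,\dots,U_j^+$.**

If $j\ge1$, let
$$\sigma=(u_1,\dots,u_{k-1},\ u_j+p,\ u_k,\dots,u_{k+j-2}).$$
For $1\le i\le j$, its $i$th run of $k$ letters consists of $u_i,\dots,u_{i+k-2}$ and $u_j+p$. The former include $u_j$, so the run spans $U_i^+$. Thus $\sigma$ is a word with windows $U_1^+,\dots,U_j^+$. Its head spans $U_1$, and its tail projects to a basis of $U_j$.

**Step 3. Ordering the cliques.**

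We construct an ordering $D_1,\dots,D_M$ of $\mathcal D$, together with an entry hyperplane $I_s$ and an exit hyperplane $J_s$ of each $D_s$.

Since $\dim W\ge k+1$, each $U_i$ lies in at least $q+1\ge3$ $k$-spaces of $W$. By (F2), all of them belong to $\mathcal D$. This permits the choices of endpoints below.

*If $j=0$,* use Lemma 10 to choose a Hamilton path $D_1,\dots,D_M$ of $\Gamma(\mathcal D)$ with $D_1\supset U_N$ and $D_M\supset U_1$. Put $J_s=I_{s+1}=D_s\cap D_{s+1}$ for $s<M$.

*If $j\ge1$,* put $D_M=T_j$. We claim that $\Gamma(\mathcal D)-D_M$ is Hamilton-connected. Lemma 10 gives this unless $q=k=2$. In that case $j=1$, so $N$ is odd. The open family $\mathcal U$ consists of the points outside some proper subspace $\bar E_i$, so $N=2^{n-1}-2^i$. This forces $i=0$. By (F2), $\mathcal D$ then contains all $2$-spaces of $W$, and Lemma 10 applies again.

Choose a Hamilton path $D_1,\dots,D_{M-1}$ of $\Gamma(\mathcal D)-D_M$ with $D_1\supset U_N$ and $D_{M-1}\supset U_1$. Put
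$$J_s=I_{s+1}=D_s\cap D_{s+1}\quad(s<M-1),\qquad J_{M-1}=U_1,\qquad I_M=U_j.$$

*In both cases,* put $I_1=U_N$ and $J_M=U_{j+1}$.

**Step 4. Traversing the cliques.**

We build a word $\Omega$ from left to right. For $s=1,\dots,M$, apply Lemma 12 to $D_s,I_s,J_s$ with $\ell=q^k-\mu(D_s)$. This is allowed by (2). Choose the flags as follows.

- For $s=1$, take $P=\operatorname{out}(\Pi)$. For $s>1$, let $P$ be the $\operatorname{out}$ flag of the word built so far.
- For $s=M$, take $Q=\operatorname{in}(\Pi)$. For $s<M$, let $Q$ be any flag of $J_s$.

Start with the word obtained for $s=1$, and append each later word by Lemma 11(1).

When $j\ge1$, make one adjustment. At stage $M-1$, take $Q=\operatorname{in}(\sigma)$, which is a flag of $U_1=J_{M-1}$. Then append $\sigma$ by Lemma 11(1) before stage $M$. The resulting $\operatorname{out}$ flag is a flag of $U_j=I_M$.

Thus at every stage $P$ is a flag of $I_s$, as Lemma 12 requires. Shears permute the lifts of each $D$ and fix each $U_i^+$. The resulting long word $\Omega$ therefore has these properties:

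- Its windows are $U_1^+,\dots,U_j^+$ and exactly $q^k-\mu(D)$ lifts of each $D\in\mathcal D$, with no repetition.
- $\operatorname{in}(\Omega)$ is a flag of $U_N$ opposite to $\operatorname{out}(\Pi)$.
- $\operatorname{out}(\Omega)$ is a flag of $U_{j+1}$ opposite to $\operatorname{in}(\Pi)$.

**Step 5. Closing the cycle.**

We now choose the lifts in $\Pi$. For each $D\in\mathcal D$, exactly $\mu(D)$ lifts of $D$ are missing from $\Omega$. Assign them bijectively to the $\mu(D)$ middle blocks that span $D$.

Lift the first block into the span of the tail of $\Omega$, which is a lift of $U_{j+1}$. Lift the last block into the span of the head of $\Omega$, which is a lift of $U_N$.

By (F1), every member of $\mathcal F$ now occurs exactly once among the windows of $\Omega$ and $\Pi$, and there are no other windows. Lemma 11(2) joins the two words into a universal cycle for $\mathcal F$. ∎

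## 7. Proof of Theorem 3

Let $H=E_{n-1}$, and let $\mathcal F$ be the open family of $k$-spaces not contained in $H$.

**Claim.** *For $1\le k<n$, the family $\mathcal F$ has a universal cycle in which the intersection of some two consecutive windows lies in $H$.*

For $k=1$ this is trivial. For $k=n-1$, apply the last assertion of Proposition 8 with $Z=H^\perp$, and then Lemma 6.

For $2\le k\le n-2$, the family $\mathcal U$ consists of the $(k-1)$-spaces of $W$ not contained in $\pi H$. By induction, choose and index its universal cycle so that $U_{N-1}\cap U_N\subseteq\pi H$. In Section 6, the spaces $U_{N-1}^+$ and $U_N^+$ are the last two windows of $\Pi$, so they are consecutive in the final cycle. Their intersection lies in $H$ because $p\in H$. This proves the claim.

The $k-1$ letters shared by these two windows lie in $H$. Rotate the cycle so that it begins with them.

Now fix $k$, and let $\gamma_{k+1}$ be any universal cycle for the $k$-spaces of $\mathbb F_q^{k+1}$. Suppose $\gamma_{n-1}$ has been constructed, and take $H=\mathbb F_q^{n-1}$. Apply an automorphism of $\mathbb F_q^n$ preserving $H$ to the cycle from the claim, so that its first $k-1$ letters become the first $k-1$ letters of $\gamma_{n-1}$. Call the result $\delta$. It is still a universal cycle for $\mathcal F$.

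Since $\gamma_{n-1}$ and $\delta$ begin with the same $k-1$ letters, the cyclic windows of their concatenation $\gamma_n=\gamma_{n-1}\delta$ are exactly the cyclic windows of the two factors. Hence $\gamma_n$ is a universal cycle for all $k$-spaces of $\mathbb F_q^n$. Each $\gamma_{n-1}$ is a prefix of $\gamma_n$, and their limit is the required sequence. ∎
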